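\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\Loss}{\operatorname{Loss}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Strategy-Proof Provision of Public Goods with Income Effects: Local Characterization, Dictatorship, and Efficiency in Large Economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine whether dominant-strategy mechanisms can approximately solve the free-rider problem in large economies when preferences have income effects. With $d\ge2$ public goods they cannot. Every strategy-proof mechanism that guarantees a positive private consumption level wastes, at some profile, a per capita amount bounded away from zero. The bound is uniform in the number of agents and holds however small the admissible income effects are. It follows from two structural results, neither of which assumes continuity, non-bossiness, budget balance or individual rationality: (i) on an arbitrarily small neighborhood of a concave valuation, an approximately unanimous strategy-proof mechanism is locally an affine maximizer; (ii) with income effects, this affine maximizer is a dictatorship. For $d=1$ the answer is reversed. When the goods are normal and marginal rates of substitution are bounded and Lipschitz in private consumption, we construct an anonymous, exactly strategy-proof mechanism whose per capita loss with $n$ agents is $O(n^{-1/2})$ at every profile.
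\end{abstract}

\section{Introduction}

The mechanisms of Clarke (1971) and Groves (1973) are the standard dominant-strategy solution to the free-rider problem. Agents report their preferences, and the mechanism chooses the public goods and a tax for each agent. A mechanism is strategy-proof (SP) if no agent can gain by misreporting, whatever the others report. We measure its inefficiency by the \emph{loss}: the amount of private good per capita that could be withdrawn from the economy while keeping everybody as well off. With quasilinear preferences, Clarke's mechanism is SP, and under standard concavity assumptions its loss vanishes as the number $n$ of agents grows.

Quasilinearity says that willingness to pay does not depend on income. Tideman and Tullock (1976) advocated Clarke's mechanism for large electorates, and Groves and Ledyard (1977b) objected that income effects destroy its dominant strategies. Later impossibility theorems concern exact efficiency, or impose axioms that Clarke's mechanism violates already under quasilinearity. To our knowledge, the basic question has remained open: \emph{with income effects, is there any SP mechanism whose loss vanishes in large economies?} One might expect so, since Clarke taxes are then tiny and hardly affect anyone's income. We answer this by way of three questions. Throughout, $d$ is the number of divisible public goods.

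{\bf First, which decisions can be implemented when preferences are known to be close to each other?}
Theorem~\ref{thm:affine} considers small perturbations of a fixed reference utility, for $d\ge2$. Suppose that an SP mechanism makes approximately the right decision at finitely many unanimous profiles. Then, on a neighborhood whose size depends neither on $n$ nor on the mechanism, it \emph{exactly} maximizes a weighted sum of valuations plus a fixed function. This is a local version of the theorem of Roberts (1979), on a domain in which all valuations can be smooth, increasing and concave.

{\bf Second, what survives when there are income effects?}
Theorem~\ref{thm:dictator} shows that all the weight must then be on a single agent. It suffices that agents can report that their willingness to pay rises with income at an arbitrarily small rate.

{\bf Third, does a large population help?}
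For $d\ge2$ it does not. Theorem~\ref{thm:loss} shows that, for every feasible SP mechanism with a given positive floor on private consumption, the worst-case loss is at least a constant $L_0>0$. The constant is independent of $n$ and of the size of the income effects, and the bound extends to lotteries over SP mechanisms. For $d=1$, on the same type of domain and more generally for normal goods, Theorem~\ref{thm:one} constructs an SP mechanism with loss $O(n^{-1/2})$. Thus, the dividing line is between one public good and two.

{\bf Literature.}
Green, Kohlberg and Laffont (1976) study Clarke taxes in large quasilinear economies. Bergstrom and Cornes (1983) and Conn (1983) extend demand revelation to utilities $A(y)x_i+B_i(y)$ in which the function $A$ is common and known. Our types with income effects have this form, but with $A$ private. Groves and Ledyard (1977a) accommodate income effects by passing to Nash equilibrium. Exact efficiency is incompatible with SP, apart from dictatorial cases, in the settings of Walker (1980) and Schummer (1999). Saijo (1991) imposes individual rationality, and Serizawa (1999) imposes symmetry and exact budget balance with one public good. None of these results bounds the loss in large economies.

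Satterthwaite and Sonnenschein (1981) show that SP mechanisms on open domains are locally hierarchical at regular points of differentiability, provided that they are non-bossy, meaning that no agent can change the others' bundles without changing her own. This assumption excludes Clarke's mechanism from the outset. Zhou (1991) proves dictatorship for two or more pure public goods, without a private good. Related dictatorship theorems, on other domains or under further axioms, are in Moreno and Walker (1991) and Moreno and Moscoso (2013).

The closest work is Ma, Meir and Parkes (2018); see also Nehama (2019). They prove dictatorship for non-quasilinear utilities with finitely many alternatives and unrestricted willingness to pay. We take from them the plan of first obtaining an affine maximizer and then using non-quasilinear types to eliminate its weights. Their first step follows Roberts (1979) and Lavi, Mu'alem and Nisan (2009), and needs unrestricted valuations. Carbajal, McLennan and Tourky (2013) extend Roberts' theorem to rich domains such as all continuous valuations. On bounded domains it can fail, and Mishra and Sen (2012) recover it there under neutrality. Our valuations are concave and confined to a small neighborhood, and the range of the mechanism is unknown, so both steps need different arguments.

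Section~\ref{sec:model} sets up the model. Sections~\ref{sec:affine} and~\ref{sec:income} contain the two structural results, and Section~\ref{sec:large} treats large economies. The appendix contains all proofs.

\section{Model with $n$ agents and $d$ public goods}\label{sec:model}

There are $n\ge2$ agents, each endowed with $w>0$ units of a private good. Agent $i$ consumes the public goods $y\in Y=[0,1]^d$ and an amount $x_i\in X=[0,nw]$ of the private good. Her preference is represented by a utility function $u_i(y,x_i)$.

A {\bf mechanism} on a domain of preferences assigns an allocation $(y,x_1,\ldots,x_n)\in Y\times X^n$ to each profile of preferences from that domain. It is {\bf strategy-proof} ({\bf SP}) if, for every profile $u$, agent $i$ and admissible report $u_i'$,
\[
u_i\bigl(y(u),x_i(u)\bigr)\ge u_i\bigl(y(u_i',u_{-i}),x_i(u_i',u_{-i})\bigr).
\]
We impose no resource constraint until Section~\ref{sec:large}.

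For a continuous $\varphi:Y\to\R$, let $[\varphi]\in[0,\infty]$ be the least $M$ such that
\[
\varphi\text{ is $M$-Lipschitz}\qquad\text{and}\qquad \varphi(y)-\tfrac M2|y|^2\text{ is concave}.
\]
This quantity is subadditive and positively homogeneous, and it ignores additive constants. We identify a vector $p\in\R^d$ with the linear function $y\mapsto p\cdot y$, so that $[p]=|p|$, the Euclidean norm. Smooth means $C^\infty$ on a neighborhood of $Y$.

Fix a {\bf reference utility} $u_0\in C^2(Y\times X)$. For $\delta,\eta>0$, let
\begin{equation}\label{eq:D0}
\D_0(\delta)=\{u_0(y,x)+\varphi(y):\ \varphi\text{ smooth},\ [\varphi]<\delta\}.
\end{equation}
Let $\D(\delta,\eta)\supset\D_0(\delta)$ consist of the utilities
\begin{equation}\label{eq:D}
u(y,x)=\frac{u_0(y,x)+\varphi(y)}{1-q\cdot y}
\end{equation}
such that $\varphi$ is smooth, $[\varphi]<\delta$, $q\in\R^d_+$, $\sum_lq_l<1$, and $\|u-(u_0+\varphi)\|_{C^2}<\eta$. We use the same symbols for the corresponding sets of preferences. For a profile $\varphi=(\varphi_1,\ldots,\varphi_n)$, we write
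\[
f(\varphi)=y(u_0+\varphi_1,\ldots,u_0+\varphi_n).
\]
If $\gamma$ is a single function, $\varphi+\gamma$ denotes the profile $(\varphi_1+\gamma,\ldots,\varphi_n+\gamma)$.

\begin{definition}[Accuracy at unanimous profiles]
A \emph{target} is a continuous injective map $g:\{p\in\R^d:|p|<\delta\}\to Y$. Given a finite subset $Q$ of this ball and $\varepsilon>0$, a mechanism is \emph{$(Q,\varepsilon)$-accurate} if
\[
|f(p,\ldots,p)-g(p)|\le\varepsilon\qquad\text{for all }p\in Q.
\]
\end{definition}

\begin{remark}\label{rem:model}\

(i) The leading case is $u_0(y,x)=x+v_0(y)$, where $v_0$ has positive partial derivatives and a negative definite Hessian. Then $\D_0(\delta)$ is quasilinear. For small $\delta$ and $\eta$, all preferences in $\D(\delta,\eta)$ are increasing and convex. The vector of marginal rates of substitution of \eqref{eq:D} is $\nabla(v_0+\varphi)+uq$. Thus, willingness to pay is nondecreasing in private consumption, and $\eta$ bounds the size of this effect.

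(ii) In applications, $g(p)$ is the efficient decision when everybody has utility $u_0+p$. Accuracy is then an approximate form of unanimity, required only at finitely many profiles.

(iii) The restriction of an SP mechanism to a subdomain is SP. Our negative results therefore apply to every domain containing $\D(\delta,\eta)$, including the domain of all continuous, increasing and convex preferences.
\end{remark}

\section{Characterization of SP mechanisms near unanimity}\label{sec:affine}

\begin{theorem}[Local affine maximization]\label{thm:affine}
Let $d\ge2$, $\delta>0$, and let $g$ be a target. There exist $\rho\in(0,\delta)$, $\varepsilon>0$ and a finite set $Q$, depending only on $d,\delta,g$, with the following property. For every $n$ and $u_0$, and every $(Q,\varepsilon)$-accurate SP mechanism on $\D_0(\delta)$, there are weights $\lambda_i\ge0$ with $\sum_i\lambda_i=1$ and a continuous $\kappa:Y\to\R$ such that
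\begin{equation}\label{eq:affine}
\boxed{f(\varphi)\in\argmax_{y\in Y}\Bigl\{\sum_{i=1}^n\lambda_i\varphi_i(y)+\kappa(y)\Bigr\}}
\end{equation}
whenever all $\varphi_i$ are smooth and $[\varphi_i]<\rho$.
\end{theorem}

Appendix~\ref{app:affine} gives the proof, using the lemmas of Appendix~\ref{app:lemmas}. In outline, SP implies that the outcome responds to a \emph{common} change in all valuations as the subgradient of a convex potential. Accuracy tells us approximately where the outcome lies after a common linear change $p$. A change of valuations near $g(0)$ therefore does not affect potential differences on an outer annulus of vectors $p$. This annulus is connected when $d\ge2$, which allows us to normalize all the potentials consistently and obtain a social value function. We then show that this function is the maximum in \eqref{eq:affine}.

\begin{remark}
Nothing is assumed about the range of $f$ beyond accuracy. In particular, the range may be a finite grid, and $f$ may be discontinuous.
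\end{remark}

\section{Income effects and dictatorship}\label{sec:income}

Without income effects, equal weights in \eqref{eq:affine} are possible, as in Clarke's mechanism. This is no longer so on the larger domain.

\begin{theorem}[Local dictatorship]\label{thm:dictator}
Let $d\ge2$. The constants $\rho,\varepsilon,Q$ in Theorem~\ref{thm:affine} can be chosen so that the following also holds. For every $n$, $u_0$ and $\eta>0$, and every $(Q,\varepsilon)$-accurate SP mechanism on $\D(\delta,\eta)$, there are an agent $i$ and a continuous $\kappa:Y\to\R$ such that
\begin{equation}\label{eq:dictator}
\boxed{f(\varphi)\in\argmax_{y\in Y}\{\varphi_i(y)+\kappa(y)\}}
\end{equation}
whenever all $\varphi_j$ are smooth and $[\varphi_j]<\rho$.
\end{theorem}

The proof, in Appendix~\ref{app:dictator}, runs as follows. Suppose that agents $i$ and $j$ both have positive weight. We raise $j$'s valuation in several steps, each of which leaves it unchanged near some set of outcomes among which $i$ is pivotal. The steps add up to a constant, so $j$ ends with the preference she started with. Comparing this with the form of $i$'s payments shows that some step must shift $i$'s utility level at those outcomes. If $i$ has an income effect, the shift changes her choice among them. Agent $j$ can then move the decision without changing her reported valuation of the outcomes involved, and this is incompatible with SP.

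\begin{remark}
The proofs of Theorems~\ref{thm:affine} and~\ref{thm:dictator} involve private consumption only through the value of $u_0$. They apply unchanged if $X$ is any compact box of bundles of several private goods. In particular, outside subsidies do not help.
\end{remark}

\section{Efficiency in large economies}\label{sec:large}

Producing $y$ costs $c(y)$ units of the private good per capita. We assume that $c\in C^2(Y)$ is convex and nondecreasing, with $0\le c<w$. An allocation is {\bf feasible} if $\frac1n\sum_ix_i+c(y)\le w$. Its {\bf loss} at the profile $u$ is the distributable surplus of Allais (1943), per capita:
\begin{equation}\label{eq:loss}
\Loss=\max\Bigl\{w-c(y')-\frac1n\sum_ix_i':\ u_i(y',x_i')\ge u_i(y,x_i)\text{ for all }i\Bigr\},
\end{equation}
where $y'\in Y$ and $x_i'\in X$. The loss depends only on preferences, and it is zero at Pareto efficient allocations.

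In this section $u_0(y,x)=x+v_0(y)$ is as in Remark~\ref{rem:model}(i), and $v_0-c$ attains its maximum in the interior of $Y$.

\subsection{Two or more public goods}

\begin{theorem}[No asymptotic efficiency for $d\ge2$]\label{thm:loss}
Let $d\ge2$, $\delta>0$ and $\underline x>0$. There is $L_0>0$ such that, for every $n\ge2$ and every $\eta>0$, each feasible SP mechanism on $\D(\delta,\eta)$ that always gives $x_i\ge\underline x$ for all $i$ satisfies
\begin{equation}\label{eq:lower}
\boxed{\Loss\ge L_0}
\end{equation}
at some profile. This profile can be taken in $\D_0(\delta)$, with at most two distinct preferences. The same holds for the expected loss of any lottery over such mechanisms.
\end{theorem}

See Appendix~\ref{app:loss} for the proof.

\begin{remark}\

(i) Some distributional requirement is necessary. Letting one agent choose her favorite feasible allocation is SP and Pareto efficient, but leaves the others with no private good.

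(ii) On $\D_0(\delta)$ with $\delta$ small, Clarke's mechanism with equal cost shares charges each agent a Clarke tax of order at most $1/n$, so its loss vanishes. The loss in \eqref{eq:lower} occurs at a profile at which nobody has an income effect. It is caused only by the possibility of reporting one.

(iii) Lotteries over SP mechanisms include procedures that draw a random sample of agents, or divide the agents into random committees, and are SP for each draw.
\end{remark}

\subsection{One public good}\label{sec:one}

Let $d=1$ and fix $M>\max c'$. Let $\N_M$ be the domain of quasiconcave $C^1$ utilities with $\partial_xu>0$ whose marginal rate of substitution $m=\partial_yu/\partial_xu$ satisfies
\begin{equation}\label{eq:normal}
\begin{gathered}
0\le m\le M,\qquad m\text{ is nonincreasing in }y,\\
m\text{ is nondecreasing and $M$-Lipschitz in }x.
\end{gathered}
\end{equation}
The two monotonicity conditions say that both goods are weakly normal. Income effects need not be small.

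Let $J=\lceil\sqrt n\rceil$, $h=1/J$, $y^k=kh$ and $x^k=w-c(y^k)$, for $k=0,\ldots,J$. We take $n$ so large that $w-c(1)>4Mh$. Write $t^\pm=\max\{\pm t,0\}$. For $k\ge1$, agent $i$'s signed willingness to pay for step $k$ is the unique $t=b_i^k\in[-Mh,Mh]$ such that
\begin{equation}\label{eq:wtp}
u_i(y^k,x^k-t^+)=u_i(y^{k-1},x^{k-1}-t^-).
\end{equation}
The mechanism chooses $y^{k^*}$, where
\begin{equation}\label{eq:rule}
\boxed{k^*=\#\Bigl\{k\in\{1,\ldots,J\}:\ \sum_{i=1}^nb_i^k>3Mhk\Bigr\}.}
\end{equation}
Agent $i$ consumes $x^{k^*}$ minus a surcharge, which is discarded. To define it, set
\[
T_i^k=3Mhk-\sum_{j\ne i}b_j^k.
\]
We show that at most one $k$ has $|T_i^k|\le Mh$. If there is none, the surcharge is zero. If there is one, then $k^*\in\{k-1,k\}$, and the surcharge is $(T_i^k)^+$ when $k^*=k$ and $(T_i^k)^-$ when $k^*=k-1$.

\begin{theorem}[Asymptotic efficiency for $d=1$]\label{thm:one}
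This mechanism is well defined, anonymous, feasible and SP on $\N_M$. It gives each agent at least $w-c(y^{k^*})-Mh$ of the private good. At every profile,
\begin{equation}\label{eq:upper}
\boxed{\Loss\le\frac{5M^2+9M}{\sqrt n}.}
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:one}. Normality ensures that each agent can affect at most one binary decision. For a binary decision, income effects cause no difficulty, because a single number summarizes her preference.

\begin{remark}
For $d=1$, we have $\D(\delta,\eta)\subset\N_M$ for small $\delta,\eta$ and large $M$, all independent of $n$. Indeed, put $v=v_0+\varphi$. The $C^2$ bound in the definition of $\D(\delta,\eta)$ gives $|\partial_xu-1|<\eta$, $q<\eta$ and $|\partial_yu-v'|<\eta$. Hence $m$ is positive and bounded, $\partial_xm=q\,\partial_xu$ is nonnegative and bounded, and $\partial_ym=v''+q\,\partial_yu<0$. Thus, Theorem~\ref{thm:loss} is false for $d=1$.
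\end{remark}

\section{Conclusion}

Whether a large population restores efficiency in dominant strategies depends on the number of public goods. With one public good and normal preferences, a pivotal mechanism on a grid is exactly strategy-proof and nearly efficient. With two or more, a strategy-proof mechanism that approximately respects unanimity must follow a single agent on a fixed neighborhood of profiles. Its loss then stays bounded away from zero, however many agents there are and however small their income effects. In this sense, the quasilinear theory of demand revelation with several public goods is not the limit of the theory with small income effects.

Some questions are left open. Our lower bound covers lotteries over strategy-proof mechanisms, but not random mechanisms that are truthful only in expected utility. For one public good, we do not know the optimal rate of convergence, or whether normality can be dropped.

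\section*{References}
\begingroup\setlength{\parindent}{0pt}\setlength{\parskip}{0.5em}
Allais, M. (1943) \emph{\`A la recherche d'une discipline \'economique}. Ateliers Industria, Paris.\par
Bergstrom, T. C. and Cornes, R. C. (1983) Independence of allocative efficiency from distribution in the theory of public goods. \emph{Econometrica} 51, 1753--1765.\par
Carbajal, J. C., McLennan, A. and Tourky, R. (2013) Truthful implementation and preference aggregation in restricted domains. \emph{Journal of Economic Theory} 148, 1074--1101.\par
Clarke, E. H. (1971) Multipart pricing of public goods. \emph{Public Choice} 11, 17--33.\par
Conn, D. (1983) The scope of satisfactory mechanisms for the provision of public goods. \emph{Journal of Public Economics} 20, 249--263.\par
Green, J., Kohlberg, E. and Laffont, J.-J. (1976) Partial equilibrium approach to the free-rider problem. \emph{Journal of Public Economics} 6, 375--394.\par
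Groves, T. (1973) Incentives in teams. \emph{Econometrica} 41, 617--631.\par
Groves, T. and Ledyard, J. (1977a) Optimal allocation of public goods: a solution to the ``free rider'' problem. \emph{Econometrica} 45, 783--809.\par
Groves, T. and Ledyard, J. (1977b) Some limitations of demand revealing processes. \emph{Public Choice} 29, 107--124.\par
Holmstr\"om, B. (1979) Groves' scheme on restricted domains. \emph{Econometrica} 47, 1137--1144.\par
Lavi, R., Mu'alem, A. and Nisan, N. (2009) Two simplified proofs for Roberts' theorem. \emph{Social Choice and Welfare} 32, 407--423.\par
Ma, H., Meir, R. and Parkes, D. C. (2018) Social choice with non quasi-linear utilities. arXiv:1804.02268.\par
Mishra, D. and Sen, A. (2012) Roberts' theorem with neutrality: a social welfare ordering approach. \emph{Games and Economic Behavior} 75, 283--298.\par
Moreno, D. and Moscoso, M. J. (2013) Strategy-proof allocation mechanisms for economies with public goods. \emph{Economic Theory} 52, 315--336.\par
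Moreno, D. and Walker, M. (1991) Nonmanipulable voting schemes when participants' interests are partially decomposable. \emph{Social Choice and Welfare} 8, 221--233.\par
Nehama, I. (2019) Almost quasi-linear utilities in disguise: positive-representation. An extension of Roberts' theorem. arXiv:1910.12131.\par
Roberts, K. (1979) The characterization of implementable choice rules. In J.-J. Laffont (ed.), \emph{Aggregation and Revelation of Preferences}. North-Holland, Amsterdam.\par
Rochet, J.-C. (1987) A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics} 16, 191--200.\par
Rockafellar, R. T. (1970) \emph{Convex Analysis}. Princeton University Press, Princeton.\par
Saijo, T. (1991) Incentive compatibility and individual rationality in public good economies. \emph{Journal of Economic Theory} 55, 203--212.\par
Satterthwaite, M. A. and Sonnenschein, H. (1981) Strategy-proof allocation mechanisms at differentiable points. \emph{Review of Economic Studies} 48, 587--597.\par
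Schummer, J. (1999) Strategy-proofness versus efficiency for small domains of preferences over public goods. \emph{Economic Theory} 13, 709--722.\par
Serizawa, S. (1999) Strategy-proof and symmetric social choice functions for public good economies. \emph{Econometrica} 67, 121--145.\par
Tideman, T. N. and Tullock, G. (1976) A new and superior process for making social choices. \emph{Journal of Political Economy} 84, 1145--1159.\par
Walker, M. (1980) On the nonexistence of a dominant strategy mechanism for making optimal public decisions. \emph{Econometrica} 48, 1521--1540.\par
Zhou, L. (1991) Impossibility of strategy-proof mechanisms in economies with pure public goods. \emph{Review of Economic Studies} 58, 107--119.\par
\endgroup

\appendix
\section{Proofs}

\subsection{Auxiliary lemmas for Section~\ref{sec:affine}}\label{app:lemmas}

Fix an SP mechanism on $\D_0(\delta)$. The outcome $f(\varphi)$ is unchanged when a constant is added to any $\varphi_i$. Fix $\varphi_{-i}$, and let $\psi_0,\ldots,\psi_\ell,\psi_{\ell+1}=\psi_0$ be valuations of agent $i$. Adding the constraints that $\psi_{l+1}$ does not gain by reporting $\psi_l$, the terms in $u_0$ cancel, and we obtain cyclic monotonicity (Rochet, 1987):
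\begin{equation}\label{eq:cm}
\sum_{l=0}^{\ell}(\psi_{l+1}-\psi_l)\bigl(f(\psi_l,\varphi_{-i})\bigr)\le0.
\end{equation}
It is convenient to allow kinks. Let $\V$ be the convex set of all continuous $\psi$ with $[\psi]<\delta$. It is closed under taking the minimum of two functions.

\begin{lemma}[Extension]
The map $f$ extends to $\V^n$ so that it satisfies \eqref{eq:cm} and ignores additive constants.
\end{lemma}
\begin{proof}
For smooth $\psi\in\V$, set $\psi^{(k)}=\psi$. Otherwise, for $k\ge2$, set
\[
\psi^{(k)}(y)=\int\psi\bigl((1-1/k)y+z/k\bigr)\,\vartheta(z)\,dz,
\]
where $\vartheta$ is a fixed smooth probability density with compact support in the interior of $Y$. Then $\psi^{(k)}$ is smooth, $[\psi^{(k)}]\le[\psi]$, and $\psi^{(k)}\to\psi$ uniformly. The construction commutes with adding constants. Define $f(\varphi)\in Y$ as the limit of $f(\varphi_1^{(k)},\ldots,\varphi_n^{(k)})$ along a fixed free ultrafilter. Inequality \eqref{eq:cm} passes to the limit.
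\end{proof}

We work with this extension. The next lemma is a two-profile form of Roberts' positive association of differences.

\begin{lemma}[Comparison of two profiles]\label{lem:compare}
Let $\varphi,\varphi'\in\V^n$, $a=f(\varphi)$ and $b=f(\varphi')$. Then, for some agent $i$,
\[
(\varphi_i'-\varphi_i)(b)\ge(\varphi_i'-\varphi_i)(a).
\]
\end{lemma}
\begin{proof}
Suppose not. Then $a\ne b$, and after adding constants we have $\varphi_i'(b)<\varphi_i(b)$ and $\varphi_i'(a)>\varphi_i(a)$ for all $i$. Set
\[
\psi_i(y)=\min\{\varphi_i(y)-\tau|y-a|,\ \varphi_i'(y)-\tau|y-b|\}.
\]
For small $\tau>0$, we have $\psi_i\in\V$, $\psi_i(a)=\varphi_i(a)$ and $\psi_i(b)=\varphi_i'(b)$. Thus $a$ is the unique maximizer of $\psi_i-\varphi_i$. By \eqref{eq:cm} for cycles of length two, replacing $\varphi_i$ by $\psi_i$, one agent at a time, leaves the outcome at $a$. Hence $f(\psi)=a$. Starting from $\varphi'$ gives $f(\psi)=b$, a contradiction.
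\end{proof}

For $\varphi\in\V^n$, let $G(\varphi)$ be the convex set of continuous functions $\gamma$ with $\varphi+\gamma\in\V^n$.

\begin{lemma}[Potential for common changes]\label{lem:potential}
There is a function $V_\varphi:G(\varphi)\to\R$ such that
\begin{equation}\label{eq:subgradient}
V_\varphi(\gamma')\ge V_\varphi(\gamma)+(\gamma'-\gamma)\bigl(f(\varphi+\gamma)\bigr)\qquad\text{for all }\gamma,\gamma'\in G(\varphi).
\end{equation}
Any such function satisfies
\begin{equation}\label{eq:envelope}
V_\varphi(\gamma')-V_\varphi(\gamma)=\int_0^1(\gamma'-\gamma)\bigl(f(\varphi+\gamma+s(\gamma'-\gamma))\bigr)\,ds,
\end{equation}
so it is unique up to a constant.
\end{lemma}
\begin{proof}
Formula \eqref{eq:envelope} is the usual envelope formula (Holmstr\"om, 1979). Along the segment, \eqref{eq:subgradient} says that $V_\varphi$ is convex and that the bounded integrand is a subgradient.

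For existence, it suffices to show that every cycle $\gamma_0,\ldots,\gamma_\ell,\gamma_{\ell+1}=\gamma_0$ in $G(\varphi)$ satisfies
\begin{equation}\label{eq:commoncm}
\sum_{l=0}^\ell(\gamma_{l+1}-\gamma_l)\bigl(f(\varphi+\gamma_l)\bigr)\le0.
\end{equation}
Indeed, as in Rockafellar (1970, Theorem 24.8), we can then define $V_\varphi(\gamma)$ as the supremum of the corresponding sums over finite chains from $0$ to $\gamma$.

Let $\Sigma=\{\theta\in\R^\ell_+:\sum_l\theta_l\le1\}$ and $\gamma_\theta=\gamma_0+\sum_{l=1}^\ell\theta_l(\gamma_l-\gamma_0)$. For $\Theta=(\theta^1,\ldots,\theta^n)\in\Sigma^n$, define $F(\Theta)\in\R^\ell$ by
\[
F_l(\Theta)=(\gamma_l-\gamma_0)\bigl(f(\varphi_1+\gamma_{\theta^1},\ldots,\varphi_n+\gamma_{\theta^n})\bigr).
\]
Then $|F|\le C$ for some $C$, and $F$ is cyclically monotone in each $\theta^i$ by \eqref{eq:cm}. By Lemma~\ref{lem:compare}, for any $\Theta,\widehat\Theta$ there is an $i$ with $(\widehat\theta^i-\theta^i)\cdot(F(\widehat\Theta)-F(\Theta))\ge0$. Consequently, for $v\in\R^\ell$ and $\tau\ge0$,
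\begin{equation}\label{eq:approx}
\max_i|\widehat\theta^i-\theta^i-v|\le\tau\quad\Longrightarrow\quad v\cdot\bigl(F(\widehat\Theta)-F(\Theta)\bigr)\ge-2C\tau.
\end{equation}

We first check that $F$ is measurable. Let $E_l=(e_l,\ldots,e_l)$, where $e_l$ is the $l$th coordinate vector. By \eqref{eq:approx}, $F_l$ is nondecreasing in the direction $E_l$, and for interior $\Theta$ and small $s>0$,
\[
F_l(\Theta-sE_l)\le\liminf_{\widehat\Theta\to\Theta}F_l(\widehat\Theta)\le\limsup_{\widehat\Theta\to\Theta}F_l(\widehat\Theta)\le F_l(\Theta+sE_l).
\]
Thus the interior discontinuity set of $F_l$ meets each line parallel to $E_l$ in a countable set. The discontinuity set of any real function is Borel, so this one is null by Fubini's theorem. Hence $F$ is continuous almost everywhere, and therefore Lebesgue measurable.

Let $F^\tau$ be the convolution of $F$ with a smooth probability density supported in the ball of radius $\tau$. It is defined on $\Sigma_\tau^n$, where $\Sigma_\tau$ is the convex set of points of $\Sigma$ at distance more than $\tau$ from its boundary. It is smooth and cyclically monotone in each $\theta^i$, so each Jacobian $\partial F^\tau/\partial\theta^i$ is symmetric. Their sum is symmetric too. Hence
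\[
F^\tau(\theta,\ldots,\theta)=\nabla P^\tau(\theta)
\]
for a $C$-Lipschitz function $P^\tau$ on $\Sigma_\tau$, which we normalize to vanish at the barycenter. Along a sequence $\tau\to0$, these functions converge locally uniformly in the interior of $\Sigma$ to a function $P$ that is Lipschitz on $\Sigma$.

Let $\theta\in\Sigma$, let $\theta'$ be interior, and let $s_0\in(0,1)$. For $s\in[s_0,1]$ and small $\tau$, averaging \eqref{eq:approx} with $v=s(\theta'-\theta)$ gives
\[
(\theta'-\theta)\cdot\nabla P^\tau\bigl(\theta+s(\theta'-\theta)\bigr)\ge(\theta'-\theta)\cdot F(\theta,\ldots,\theta)-2C\tau/s_0.
\]
Integrate over $[s_0,1]$, let $\tau\to0$, and then let $s_0\to0$. We obtain
\[
P(\theta')-P(\theta)\ge(\theta'-\theta)\cdot F(\theta,\ldots,\theta).
\]
By continuity this holds for all $\theta'\in\Sigma$. Summing it around the vertices $0,e_1,\ldots,e_\ell,0$ gives \eqref{eq:commoncm}.
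\end{proof}

\begin{lemma}[Increments along a segment]\label{lem:segment}
Let $p,e\in\R^d$, with $p,p+e\in G(\varphi)\cap G(\varphi')$. Suppose that each $\varphi_i'-\varphi_i$ is constant on a set containing $f(\varphi+p+se)$ and $f(\varphi'+p+se)$ for all $s\in[0,1]$. Then
\[
V_\varphi(p+e)-V_\varphi(p)=V_{\varphi'}(p+e)-V_{\varphi'}(p).
\]
\end{lemma}
\begin{proof}
Let $A(s)=e\cdot f(\varphi+p+se)$ and $B(s)=e\cdot f(\varphi'+p+se)$. By Lemma~\ref{lem:compare}, both functions are nondecreasing, and $A(s)\le B(s')$ and $B(s)\le A(s')$ for $s<s'$. Hence $A=B$ outside a countable set. Now apply \eqref{eq:envelope}.
\end{proof}

From now on, $R=\delta/2$.

\begin{lemma}[Localization]\label{lem:local}
For every $r>0$ there are $\rho_r\in(0,R)$, $\varepsilon_r>0$ and a finite set $Q_r$, depending only on $r,d,\delta,g$, such that $(Q_r,\varepsilon_r)$-accuracy implies
\[
|f(\varphi+p)-g(p)|<r\qquad\text{whenever }|p|\le R\text{ and }\max_i[\varphi_i]\le\rho_r.
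\]
\end{lemma}
\begin{proof}
Choose $t\in(0,R/4)$ such that $|g(p')-g(p)|\le r/4$ whenever $|p|\le R$ and $|p'-p|\le2t$. Take $\varepsilon_r=r/4$ and $0<\rho_r<\min\{t,\,tr/(4\sqrt d)\}$. Let $Q_r$ be a finite $\rho_r$-net in the closed ball of radius $R+t$.

Suppose that $b=f(\varphi+p)$ satisfies $|b-g(p)|\ge r$, and let $e$ be the unit vector in the direction of $b-g(p)$. Choose $p'\in Q_r$ within $\rho_r$ of $p+te$, and let $a=f(p',\ldots,p')$. Then $|a-g(p)|\le r/2$, so $e\cdot(b-a)\ge r/2$. By Lemma~\ref{lem:compare}, for some $i$,
\[
0\le(p-p')\cdot(b-a)+\varphi_i(b)-\varphi_i(a)\le-\frac{tr}2+2\rho_r\sqrt d<0,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:affine}}\label{app:affine}
\begin{proof}
\textbf{Step 1: the social value function.}
Consider the following subsets of $\R^d$:
\[
P_0=\{0\},\quad P_1=\{|p|\le\tfrac R2\},\quad P_2=\{\tfrac R2\le|p|\le R\},\quad P_3=\{\tfrac{3R}4\le|p|\le R\}.
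\]
Let $N_l$ be the closed $r_0$-neighborhood of $g(P_l)$ in $Y$. Since $g$ is continuous and injective, we can fix $r_0>0$ such that $N_0\cap N_2=\varnothing$ and $N_1\cap N_3=\varnothing$. Fix smooth functions $\zeta,\xi:Y\to[0,1]$ with
\[
\zeta=1\text{ on }N_1,\quad\zeta=0\text{ on }N_3,\qquad\xi=1\text{ on }N_0,\quad\xi=0\text{ on }N_2.
\]
Note that $N_0\subset N_1$. We require $(Q_{r_0},\varepsilon_{r_0})$-accuracy.

Define the \emph{size} of a profile as $\max_i([\varphi_i]+\max_Y|\varphi_i|)$. By the product rule along lines, multiplication by $\zeta$ or $\xi$ increases size by at most a fixed factor. Call a profile \emph{small} if its size is below a threshold chosen so that $[\varphi_i],[\zeta\varphi_i]\le\rho_{r_0}$. The words ``sufficiently small'' below refer to finitely many lower thresholds. All of them depend only on $d,\delta,g$.

For small $\varphi$, put $\widetilde f(\varphi)=f(\zeta\varphi)$. By Lemma~\ref{lem:local},
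\begin{equation}\label{eq:zones}
f(\varphi),\widetilde f(\varphi)\in N_0,\qquad f(\zeta\varphi+p)\in N_l\quad\text{for }p\in P_l.
\end{equation}
Fix a potential $V_0$ for the zero profile. Since $d\ge2$, any two points of $P_3$ are joined by a polygonal path in $P_3$. As $\zeta\varphi=0$ on $N_3$, Lemma~\ref{lem:segment} shows that $V_{\zeta\varphi}-V_0$ is constant on $P_3$. We normalize $V_{\zeta\varphi}$ so that
\begin{equation}\label{eq:normalize}
V_{\zeta\varphi}=V_0\text{ on }P_3,\qquad\text{and define}\qquad\sigma(\varphi)=V_{\zeta\varphi}(0).
\end{equation}
By \eqref{eq:envelope}, $|\sigma(\varphi)-\sigma(0)|\le R\sqrt d$.

\textbf{Step 2: common changes.}
We claim that, if $\varphi$ and $\varphi+\gamma$ are small, then
\begin{equation}\label{eq:common}
\sigma(\varphi+\gamma)\ge\sigma(\varphi)+\gamma\bigl(\widetilde f(\varphi)\bigr).
\end{equation}
The function $V_{\zeta\varphi}(\zeta\gamma+\cdot)$ is a potential for $\zeta(\varphi+\gamma)$. For $p\in P_3$, \eqref{eq:envelope} and \eqref{eq:zones} give
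\[
V_{\zeta\varphi}(\zeta\gamma+p)-V_{\zeta\varphi}(p)=\int_0^1(\zeta\gamma)\bigl(f(\zeta(\varphi+s\gamma)+p)\bigr)\,ds=0.
\]
So this potential satisfies \eqref{eq:normalize}, and $\sigma(\varphi+\gamma)=V_{\zeta\varphi}(\zeta\gamma)$. Now \eqref{eq:common} follows from \eqref{eq:subgradient}, because $\zeta=1$ on $N_0$.

\textbf{Step 3: changes on a half-space.}
Let $\varphi,\varphi'$ be small, with $\widetilde f(\varphi)=\widetilde f(\varphi')=a$. Suppose that they coincide on $\{y\in Y:e\cdot(y-a)\ge0\}$, where $|e|=R$. We claim that $\sigma(\varphi)=\sigma(\varphi')$.

By Lemma~\ref{lem:compare}, the outcomes $f(\zeta\varphi+se)$ and $f(\zeta\varphi'+se)$, $s\in[0,1]$, lie in this half-space. By Lemma~\ref{lem:segment}, the two potentials have the same increment from $0$ to $e$. They agree at $e\in P_3$, hence also at $0$.

\textbf{Step 4: only the values at the outcome matter.}
Let $\varphi,\varphi'$ have size at most $\beta$, with $\beta>0$ sufficiently small, and let $a$ be either $f(\varphi)$ or $\widetilde f(\varphi)$. We claim that
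\begin{equation}\label{eq:pointwise}
\varphi_i'(a)=\varphi_i(a)\text{ for all }i\quad\Longrightarrow\quad\sigma(\varphi')\ge\sigma(\varphi).
\end{equation}

Set $\nu(y)=-3\beta\sum_{j=1}^d|y_j-a_j|$. Let $\chi$ be any profile of $\beta$-Lipschitz functions such that $\chi+\nu$ is small, and let $b=\widetilde f(\chi+\nu)$. Since $\zeta(a)=\zeta(b)=1$, Lemma~\ref{lem:compare} gives $0\le2\beta|b-a|+\nu(b)$, which forces $b=a$. The same argument applies to $\varphi+s\nu$. Thus
\begin{equation}\label{eq:pinned}
\widetilde f(\chi+\nu)=a,\qquad\widetilde f(\varphi+s\nu)=a\quad(0<s\le1).
\end{equation}

Define $1$-Lipschitz maps $\pi_l:Y\to Y$ by $\pi_0(y)=y$ and, for $j=1,\ldots,d$,
\begin{align*}
\pi_{2j-1}(y)&=(a_1,\ldots,a_{j-1},\min\{y_j,a_j\},y_{j+1},\ldots,y_d),\\
\pi_{2j}(y)&=(a_1,\ldots,a_{j-1},a_j,y_{j+1},\ldots,y_d).
\end{align*}
Each profile $\varphi\circ\pi_l+\nu$ has size $O(\beta)$, and hence is small. Only the concavity condition for $l=2j-1$ needs checking. It holds on each side of the hyperplane $y_j=a_j$, where $\pi_l$ is affine. Along a line crossing this hyperplane in a direction $v$ with $v_j>0$, the slope of $\varphi_i\circ\pi_l$ jumps up by at most $\beta v_j$, while the slope of $\nu$ jumps down by at least $6\beta v_j$.

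Consecutive maps $\pi_l$ agree on a closed half-space with $a$ on its boundary, and $\pi_{2d}\equiv a$. By \eqref{eq:pinned} and Step~3, $\sigma(\varphi+\nu)=\sigma(\varphi(a)+\nu)$, where $\varphi(a)$ is a profile of constants. The same holds for $\varphi'$, so
\[
\sigma(\varphi'+\nu)=\sigma(\varphi+\nu).
\]
Finally, \eqref{eq:common}, \eqref{eq:pinned} and $\nu(a)=0$ give
\[
\sigma(\varphi')\ge\sigma(\varphi'+\nu)=\sigma(\varphi+\nu)\ge\sigma(\varphi+s\nu)\ge\sigma(\varphi)+s\,\nu\bigl(\widetilde f(\varphi)\bigr).
\]
Letting $s\downarrow0$ proves \eqref{eq:pointwise}.

\textbf{Step 5: the weights.}
Let $\varphi$ and the profile of constants $\alpha\in\R^n$ be sufficiently small. The profiles $\varphi+\alpha$ and $\xi\varphi+\alpha$ coincide on $N_0$. Applying \eqref{eq:pointwise} in both directions yields
\[
\sigma(\varphi+\alpha)=\sigma(\xi\varphi+\alpha),\qquad\sigma(\varphi)=\sigma(\xi\varphi).
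\]
Fix $e$ with $|e|=R$, and compare the potentials of $\zeta(\xi\varphi+\alpha)$ and $\zeta\xi\varphi$ using \eqref{eq:zones} and Lemma~\ref{lem:segment}. On $N_1$ these profiles differ by constants, so the potentials have the same increment from $0$ to $e/2$. On $N_2$ the profiles equal $\zeta\alpha$ and $0$, so the increments from $e/2$ to $e$ do not depend on $\varphi$. At $e$ the potentials agree. Therefore
\[
L(\alpha):=\sigma(\varphi+\alpha)-\sigma(\varphi)
\]
does not depend on $\varphi$.

Taking $\varphi$ constant shows that $L(\alpha+\alpha')=L(\alpha)+L(\alpha')$ whenever $\alpha,\alpha',\alpha+\alpha'$ lie in a fixed cube centered at the origin. Since $L$ is bounded, it is linear on this cube:
\begin{equation}\label{eq:translate}
\sigma(\varphi+\alpha)=\sigma(\varphi)+\lambda\cdot\alpha
\end{equation}
for some $\lambda\in\R^n$. Inequality \eqref{eq:common} for constant $\gamma$ of both signs gives $\sum_i\lambda_i=1$.

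\textbf{Step 6: affine maximization.}
Let $\mathcal S$ be the set of profiles of size at most $\beta_1$, with $\beta_1$ sufficiently small. For $\varphi,\varphi'\in\mathcal S$, let $a=f(\varphi)$ and $\alpha=\varphi(a)-\varphi'(a)$. By \eqref{eq:pointwise} and \eqref{eq:translate}, $\sigma(\varphi)\le\sigma(\varphi'+\alpha)=\sigma(\varphi')+\lambda\cdot\alpha$. That is,
\[
\sigma(\varphi)-\lambda\cdot\varphi(a)\le\sigma(\varphi')-\lambda\cdot\varphi'(a).
\]
Define
\[
\kappa(y)=\inf_{\varphi'\in\mathcal S}\{\sigma(\varphi')-\lambda\cdot\varphi'(y)\}.
\]
This is an infimum of uniformly bounded, uniformly Lipschitz functions, so it is continuous. For $\varphi\in\mathcal S$ we have $\lambda\cdot\varphi+\kappa\le\sigma(\varphi)$ on $Y$, with equality at $f(\varphi)$. Since $f$ ignores constants, \eqref{eq:affine} holds with $\rho=\beta_1/(1+\sqrt d)<R$.

\textbf{Step 7: the final constants and the signs of the weights.}
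Choose $r>0$ such that
\begin{equation}\label{eq:r}
|g(p)-g(p')|>2r\qquad\text{whenever }|p|,|p'|\le\rho\text{ and }|p-p'|\ge\rho/8.
\end{equation}
Set $Q=Q_{r_0}\cup Q_r$ and $\varepsilon=\min\{\varepsilon_{r_0},\varepsilon_r\}$. For continuous $\psi$, write
\[
W(\psi)=\max_Y(\psi+\kappa),\qquad K(\psi)=\argmax_Y(\psi+\kappa).
\]
The map $z\mapsto W(\psi+z)$ is convex on $\R^d$, and every point of $K(\psi+z)$ is a subgradient of it at $z$.

Let $|p|<\rho$ and $a\in K(p)$. For small $\tau>0$, \eqref{eq:affine} shows that $a$ is chosen when all agents report $p\cdot y-\tau|y-a|^2$. Lemma~\ref{lem:local} then gives
\begin{equation}\label{eq:near}
|a-g(p)|<r\qquad\text{for all }a\in K(p),\ |p|<\rho.
\end{equation}
Together with \eqref{eq:r}, this implies
\begin{equation}\label{eq:separate}
K(p)\cap K(p')=\varnothing\qquad\text{whenever }|p|,|p'|<\rho\text{ and }|p-p'|\ge\rho/8.
\end{equation}
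In particular, $p\mapsto W(p)$ is not affine on the ball $|p|<\rho/4$.

We use the following fact here and in the next proof.
\begin{itemize}
\item[(F)] If a convex function is not affine on an open ball, then the ball contains arbitrarily short segments $[z,z']$ on which it is not affine and for which all coordinates of $z'-z$ are positive. On any segment $[z,z']$ on which it is not affine, subgradients $a$ at $z$ and $a'$ at $z'$ satisfy $(z'-z)\cdot(a'-a)>0$.
\end{itemize}
If the first assertion failed, the second distributional derivative would vanish in an open set of directions, and so the Hessian would vanish. The second assertion is the corresponding property of convex functions of one variable.

Suppose $\lambda_i\ne0$, and take such a short segment for $W$ in the ball $|p|<\rho/4$. Let all agents report $z$, and let agent $i$ switch to $z+(z'-z)/\lambda_i$. The outcome moves from some $a\in K(z)$ to some $a'\in K(z')$. By \eqref{eq:cm}, $(z'-z)\cdot(a'-a)/\lambda_i\ge0$. By (F), $\lambda_i>0$.
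\end{proof}

\subsection{Proof of Theorem~\ref{thm:dictator}}\label{app:dictator}

We keep the constants and the objects $\lambda,\kappa,W,K$ of the preceding proof. Call $\psi$ \emph{critical} if $z\mapsto W(\psi+z)$ is not affine on any neighborhood of $0$. If $\psi$ is not critical, then $K(\psi+z)$ is the same singleton for all small $z$. In particular, $\psi$ is critical if $K(\psi)$ has two or more points.

\begin{lemma}[Critical functions without a common maximizer]\label{lem:junction}
There is a smooth $\psi_0$ with $[\psi_0]<\rho$ and the following property. For every $\beta>0$ there are finitely many smooth critical functions $\psi_1,\ldots,\psi_\ell$ such that
\[
[\psi_k-\psi_0]<\beta\text{ for all }k,\qquad\bigcap_{k=1}^\ell K(\psi_k)=\varnothing.
\]
\end{lemma}
\begin{proof}
\textbf{Case 1: some smooth $\psi_0$ with $[\psi_0]<\rho$ has three distinct points in $K(\psi_0)$.}
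For each pair $a,b$ among these three points, the function $\psi_0-\tau|y-a|^2|y-b|^2$ has $K=\{a,b\}$. For small $\tau>0$, these three functions have the required properties.

\textbf{Case 2: some smooth critical $\psi_0$ with $[\psi_0]<\rho$ has $K(\psi_0)=\{a\}$.}
The set $\{z\in\R^d:a\in K(\psi_0+z)\}$ is convex and contains $0$. Since $\psi_0$ is critical, $0$ is not an interior point. Hence the set misses an open half-space $\{e\cdot z>0\}$.

Suppose that no $z$ in the half-ball $\{e\cdot z>0,\ |z|<\beta\}$ makes $\psi_0+z$ critical. The half-ball is connected, so $K(\psi_0+z)$ is a constant singleton $\{b\}$ on it, with $b\ne a$. Letting $z\to0$ gives $b\in K(\psi_0)$, a contradiction. Thus some $\psi_0+z$ with $z$ in the half-ball is critical, and the pair $\psi_0,\psi_0+z$ has the required properties.

\textbf{One of the two cases must occur.}
Suppose not. Then every smooth $\psi$ with $[\psi]<\rho$ either is critical with exactly two points in $K(\psi)$, or is not critical. In the latter case, $K(\psi+z)=\{a\}$ for all $|z|\le s$ and some $s>0$. Taking $z=s(y-a)/|y-a|$ gives
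\begin{equation}\label{eq:sharp}
(\psi+\kappa)(y)\le(\psi+\kappa)(a)-s|y-a|\qquad\text{for all }y\in Y.
\end{equation}

Let $|p|<\rho$ and $K(p)=\{a,b\}$ with $a\ne b$. For small $\tau>0$, the function $p\cdot y-\tau|y-a|^2$ has $K=\{a\}$, so it is not critical. By \eqref{eq:sharp},
\[
p\cdot y+\kappa(y)\le W(p)-\tfrac s2|y-a|\qquad\text{for $y$ near $a$}.
\]
The same holds near $b$. Outside these two neighborhoods, $p+\kappa$ is bounded away from $W(p)$. Hence $K(p')\subset\{a,b\}$ for $p'$ near $p$, with equality if $(p'-p)\cdot(a-b)=0$.

Since $W$ is not affine on $|p|<\rho/4$, this ball contains a critical $p_0$. Write $K(p_0)=\{a,b\}$, and let
\[
\Pi=\{p:\ |p|<\rho,\ (p-p_0)\cdot(a-b)=0\}.
\]
The set of $p\in\Pi$ with $K(p)=\{a,b\}$ is nonempty, and it is open in $\Pi$ by the preceding paragraph. It is closed in $\Pi$ because no $K(p)$ has three points. So it is all of $\Pi$. Since $d\ge2$, $\Pi$ contains two points at distance at least $\rho/8$, contradicting \eqref{eq:separate}.
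\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dictator}]
It suffices to show that only one weight is positive. Suppose that $\lambda_i,\lambda_j>0$ with $i\ne j$.

\textbf{Step 1: a cycle of reports for agent $j$.}
Take $\psi_0,\psi_1,\ldots,\psi_\ell$ from Lemma~\ref{lem:junction}, with $[\psi_0]+[\psi_k-\psi_0]/\lambda_i<\rho$ for all $k$. All agents other than $i$ and $j$ report $u_0+\psi_0$ throughout.

The sets $Y\setminus K(\psi_k)$ form an open cover of $Y$. Hence there are smooth functions $D_1,\ldots,D_\ell$ with sum $1$ on $Y$ such that $D_k$ vanishes on a relatively open set $O_k\supset K(\psi_k)$. For $\tau>0$ and $t\in\R^d$, put $S_0=0$, $S_k=\tau(D_1+\cdots+D_k)$, and
\begin{align*}
\chi_{k,t}&=\psi_0+S_k+t&&(0\le k\le\ell),\\
\phi_k&=\psi_0+(\psi_k-\psi_0-\lambda_jS_{k-1})/\lambda_i&&(1\le k\le\ell).
\end{align*}
Let agent $i$ have valuation $\phi_k+p$, and set $z=\lambda_ip+\lambda_jt$. The weighted sum of all valuations is $\psi_k+z$ if agent $j$ has valuation $\chi_{k-1,t}$. It is $\psi_k+z+\lambda_j\tau D_k$ if she has valuation $\chi_{k,t}$.

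Fix $\tau,\beta_0>0$ so small that, for all $k$ and all $|p|,|t|<\beta_0$, we have $[\chi_{k,t}]<\rho$ and $[\phi_k+p]<\rho$, and the sets $K$ of both weighted sums lie in $O_k$. The two sums agree on $O_k$. Therefore they have the same set of maximizers $K(\psi_k+z)$ and the same value
\[
W_k(z):=W(\psi_k+z).
\]

\textbf{Step 2: some step shifts the utility of agent $i$.}
Let $\mathcal M_{l,t}$ be the set of bundles that agent $i$ can obtain by reports in $\D(\delta,\eta)$ when agent $j$ reports $u_0+\chi_{l,t}$. For continuous $\phi$, let
\[
U_{l,t}(\phi)=\sup_{(y,x)\in\mathcal M_{l,t}}\{u_0(y,x)+\phi(y)\},\qquad
\Psi_{l,t}(\phi)=\lambda_i\phi+\lambda_j\chi_{l,t}+(1-\lambda_i-\lambda_j)\psi_0.
\]
Consider the convex set of smooth $\phi$ with $[\phi]<\rho$. On this set, evaluation at the chosen outcome is a subgradient of $U_{l,t}$, by SP. It is also a subgradient of $W(\Psi_{l,t}(\cdot))/\lambda_i$, by \eqref{eq:affine}. Integrating along segments as in \eqref{eq:envelope}, we get on this set
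\begin{equation}\label{eq:groves}
U_{l,t}(\phi)=W\bigl(\Psi_{l,t}(\phi)\bigr)/\lambda_i+H_l(t)
\end{equation}
for some numbers $H_l(t)$. No regularity of $H_l$ is needed.

For such $\phi$, \emph{every} bundle $(y,x)\in\mathcal M_{l,t}$ attaining $U_{l,t}(\phi)$ has $y\in K(\Psi_{l,t}(\phi))$. Otherwise, add to $\phi$ a small smooth bump that is positive at $y$ and vanishes near $K(\Psi_{l,t}(\phi))$. This raises the left side of \eqref{eq:groves} and leaves the right side unchanged.

By Step~1, for $l\in\{k-1,k\}$ and $|p|,|t|<\beta_0$,
\begin{equation}\label{eq:menu}
U_{l,t}(\phi_k+p)=W_k(\lambda_ip+\lambda_jt)/\lambda_i+H_l(t),
\end{equation}
and every bundle attaining this value has $y\in K(\psi_k+\lambda_ip+\lambda_jt)\subset O_k$.

Since $\chi_{\ell,t}=\chi_{0,t}+\tau$, these two valuations give the same preference, and $U_{\ell,t}=U_{0,t}$. Equation \eqref{eq:groves} then yields
\begin{equation}\label{eq:shift}
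H_\ell(t)-H_0(t)=-\lambda_j\tau/\lambda_i\ne0\qquad\text{for every }|t|<\beta_0.
\end{equation}

\textbf{Step 3: types with income effects.}
For $1\le k\le\ell$, $|p|<\beta_0$, $b\in\R$, and $q$ with positive coordinates summing to less than one, consider
\[
u^{k,p,b,q}(y,x)=\frac{u_0(y,x)+\phi_k(y)+p\cdot y-b}{1-q\cdot y}.
\]
Call $(p,b,q)$ \emph{admissible} for $k$ if the $C^2$ distance of this function from its numerator is less than $\eta$. This is an open condition, and it places the function in $\D(\delta,\eta)$. For $b$ in a bounded set, it holds for all small $q$.

Let agent $i$ report this utility, and let agent $j$ report $u_0+\chi_{l,t}$, with $l\in\{k-1,k\}$. Denote the public outcome by $a_l$ and agent $i$'s utility by $s_l$. By SP,
\[
u_0(y,x)+\phi_k(y)+p\cdot y-b\le s_l(1-q\cdot y)\qquad\text{on }\mathcal M_{l,t},
\]
with equality at her bundle. Hence her bundle attains $U_{l,t}(\phi_k+p+s_lq)$, and $s_l$ solves
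\begin{equation}\label{eq:fixed}
s=U_{l,t}(\phi_k+p+sq)-b.
\end{equation}
The right side is jointly continuous in $(s,p,b,q)$ and is a contraction in $s$, with constant $\max_Yq\cdot y<1$. So $s_l$ is the unique solution of \eqref{eq:fixed}, and for fixed $t$ it is continuous in $(p,b,q)$.

\textbf{Step 4: the choice of $t$.}
Fix $k$ and an admissible rational triple $(p,b,q)$, and let agent $i$ report $u^{k,p,b,q}$. The truthful utility of agent $j$ with valuation $\chi_{k-1,t}$ is a supremum of affine functions of $t$, taken over her attainable bundles. It is therefore convex, and differentiable almost everywhere. There are countably many choices of $k,p,b,q$. Fix $t$ with $|t|<\lambda_i\beta_0/4$ at which all these functions are differentiable.

For this $t$, and for every $k$ and admissible rational triple,
\begin{equation}\label{eq:same}
a_{k-1},a_k\in O_k\quad\Longrightarrow\quad a_{k-1}=a_k.
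\end{equation}
Indeed, $\chi_{k-1,t}=\chi_{k,t}$ on $O_k$. The two incentive constraints between these reports show that agent $j$, with valuation $\chi_{k-1,t}$, is indifferent between the two resulting bundles. So both are optimal for her, and both $a_{k-1}$ and $a_k$ are subgradients of her utility at $t$. By differentiability they coincide.

\textbf{Step 5: the contradiction.}
By \eqref{eq:shift}, there is a $k$ with $\Delta:=H_k(t)-H_{k-1}(t)\ne0$. Since $\psi_k$ is critical, (F) provides arbitrarily close points $z,z'$ in the open ball of radius $\lambda_i\beta_0/4$ such that $W_k$ is not affine on $[z,z']$. After interchanging them if necessary, all coordinates of $z'-z$ have the sign of $\Delta$. Set
\[
p=\frac{z-\lambda_jt}{\lambda_i},\qquad b=\frac{W_k(z)}{\lambda_i}+H_{k-1}(t),\qquad
s^*=\Delta+\frac{W_k(z')-W_k(z)}{\lambda_i},\qquad q=\frac{z'-z}{\lambda_is^*}.
\]
As $|z'-z|\to0$, we have $s^*\to\Delta$ and $q\to0$, while $b$ stays bounded. For a short enough segment, therefore, $q$ has positive coordinates and $(p,b,q)$ is admissible.

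Both $p$ and $p+s^*q=(z'-\lambda_jt)/\lambda_i$ have norm less than $\beta_0/2$. Substituting \eqref{eq:menu} into \eqref{eq:fixed} shows that $s_{k-1}=0$ and $s_k=s^*$. Hence the points
\[
z_l=\lambda_i(p+s_lq)+\lambda_jt,\qquad l\in\{k-1,k\},
\]
are $z_{k-1}=z$ and $z_k=z'$.

Now replace $(p,b,q)$ by a nearby admissible rational triple. By continuity, we still have $|p+s_lq|<\beta_0$. Also, $W_k$ is still not affine on $[z_{k-1},z_k]$, since this amounts to a strict inequality at the midpoint. By Steps~2 and~3, $a_l\in K(\psi_k+z_l)\subset O_k$, so $a_l$ is a subgradient of $W_k$ at $z_l$. By (F), $a_{k-1}\ne a_k$. This contradicts \eqref{eq:same}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loss}}\label{app:loss}
\begin{proof}
The function $v_0-c$ is $\mu$-strongly concave for some $\mu>0$. Let $g(p)$ be the maximizer of $v_0+p-c$ on $Y$; it is continuous in $p$. Decreasing $\delta$, we may assume that $g(p)$ is interior for $|p|<\delta$. Then $p=\nabla(c-v_0)(g(p))$, so $g$ is injective and is a target. Take $\rho,\varepsilon,Q$ and $r$ from Appendix~\ref{app:affine}. They do not depend on $n$ or $\eta$.

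Fix $p_*$ with $|p_*|=\rho/2$. We use $|Q|+1$ test profiles of linear valuations $(p_1,\ldots,p_n)$. These are the unanimous profiles with common valuation in $Q$, and the split profile in which $\lceil n/2\rceil$ agents have $p_*$ and the others have $-p_*$. Let $\bar p=\frac1n\sum_ip_i$. We claim that every SP mechanism on $\D(\delta,\eta)$ chooses, at some test profile, an outcome $y$ with
\begin{equation}\label{eq:error}
|y-g(\bar p)|\ge\varepsilon':=\min\{\varepsilon,r\}.
\end{equation}
This is immediate if the mechanism is not $(Q,\varepsilon)$-accurate. If it is, Theorem~\ref{thm:dictator} and \eqref{eq:near} show that its outcome at the split profile is within $r$ of $g(p_*)$ or $g(-p_*)$. There $|\bar p|\le\rho/6$, so $|\bar p\pm p_*|\ge\rho/3$, and \eqref{eq:r} gives \eqref{eq:error}.

Consider a feasible allocation at such a profile that satisfies \eqref{eq:error} and $x_i\ge\underline x$. Put $v_i=v_0+p_i$ and $S=v_0+\bar p-c$, and let
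\[
\theta=\min\Bigl\{1,\ \frac{\underline x}{\sqrt d\,(\max_Y|\nabla v_0|+\delta)}\Bigr\},\qquad
y'=y+\theta\bigl(g(\bar p)-y\bigr),\qquad x_i'=x_i+v_i(y)-v_i(y').
\]
Then $x_i'\ge0$, and every agent is indifferent between $(y,x_i)$ and $(y',x_i')$. By feasibility and strong concavity,
\[
w-c(y')-\frac1n\sum_ix_i'\ \ge\ S(y')-S(y)\ \ge\ \theta\bigl[S(g(\bar p))-S(y)\bigr]\ \ge\ \frac{\theta\mu\varepsilon'^2}2.
\]
In particular, $x_i'\in X$, and the loss is at least $\theta\mu\varepsilon'^2/2$.

Losses of feasible allocations are nonnegative. Hence, for each mechanism in the statement, the average loss over the test profiles is at least
\[
L_0=\frac{\theta\mu\varepsilon'^2}{2(|Q|+1)}.
\]
The test profiles do not depend on the mechanism. So, for any lottery over mechanisms, the expected loss at one of them is at least $L_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}\label{app:one}
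\begin{proof}
Let $\Delta_k=x^{k-1}-x^k\in[0,Mh]$. By convexity of $c$, $\Delta_k$ is nondecreasing in $k$. The assumption $w-c(1)>4Mh$ ensures that all bundles below lie in $Y\times X$.

\textbf{Step 1: willingness to pay is nonincreasing in $k$.}
Fix $i$. The function
\[
\Gamma_k(t)=u_i(y^k,x^k-t^+)-u_i(y^{k-1},x^{k-1}-t^-)
\]
is continuous and strictly decreasing on $[-Mh,Mh]$. Since $0\le m_i\le M$ and $0\le\Delta_k\le Mh$, we have $\Gamma_k(-Mh)\ge0\ge\Gamma_k(Mh)$. So $b_i^k$ in \eqref{eq:wtp} is well defined.

Let $t=b_i^k$, and let $x=E(y)$, $y\in[y^{k-1},y^k]$, be the indifference curve joining the two bundles in \eqref{eq:wtp}. Its slope is $-m_i(y,E(y))$. For $k<J$, translate this curve by $(h,-\Delta_k)$. By \eqref{eq:normal},
\[
m_i(y+h,E(y)-\Delta_k)\le m_i(y,E(y)),
\]
so utility is nonincreasing in $y$ along the translated curve. Comparing its endpoints,
\[
u_i(y^{k+1},x^k-\Delta_k-t^+)\le u_i(y^k,x^k-t^-).
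\]
Since $x^{k+1}\le x^k-\Delta_k$, we get $\Gamma_{k+1}(t)\le0$. That is, $b_i^{k+1}\le b_i^k$.

\textbf{Step 2: strategy-proofness.}
The thresholds $T_i^k$ do not depend on agent $i$'s report. By Step~1, $T_i^{k+1}-T_i^k\ge3Mh$, so at most one of them lies in $[-Mh,Mh]$. Index $k$ is counted in \eqref{eq:rule} exactly when $b_i^k>T_i^k$. It is therefore always counted if $T_i^k<-Mh$, and never counted if $T_i^k>Mh$.

If no threshold lies in $[-Mh,Mh]$, agent $i$'s bundle does not depend on her report. Otherwise, let $T=T_i^k$ be that threshold. She receives $(y^k,x^k-T^+)$ if her reported $b_i^k$ exceeds $T$, and $(y^{k-1},x^{k-1}-T^-)$ if not. She strictly prefers the first bundle exactly when $\Gamma_k(T)>0$, that is, when her true $b_i^k$ exceeds $T$. Hence the mechanism is well defined and SP. It is clearly anonymous. Surcharges lie in $[0,Mh]$, which gives feasibility and the consumption bound.

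\textbf{Step 3: an approximate Samuelson condition.}
The function
\[
Z(y)=\frac1n\sum_im_i\bigl(y,w-c(y)\bigr)-c'(y)
\]
is continuous and nonincreasing. For the indifference curve of Step~1, we have $E(y^{k-1})-E(y^k)=\Delta_k+b_i^k$. Thus
\[
b_i^k=\int_{y^{k-1}}^{y^k}\bigl[m_i(y,E(y))-c'(y)\bigr]\,dy,\qquad|E(y)-(w-c(y))|\le2Mh.
\]
Since $m_i$ is $M$-Lipschitz in $x$,
\[
\left|\frac1{nh}\Bigl(\sum_ib_i^k-3Mhk\Bigr)-\frac1h\int_{y^{k-1}}^{y^k}Z(y)\,dy\right|\le\omega:=2M^2h+\frac{3MJ}n.
\]
By Step~1, the indices counted in \eqref{eq:rule} are $1,\ldots,k^*$. Hence $Z(y^{k^*-1})\ge-\omega$ if $k^*\ge1$, and $Z(y^{k^*+1})\le\omega$ if $k^*<J$.

Let $\widehat y$ maximize $\int_0^yZ$ over the interval $Y\cap[y^{k^*}-h,y^{k^*}+h]$. If $Z(\widehat y)>0$, then $\widehat y$ is the right endpoint, so either $\widehat y=1$ or $Z(\widehat y)\le\omega$. The case $Z(\widehat y)<0$ is symmetric. In all cases,
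\begin{equation}\label{eq:samuelson}
Z(\widehat y)(y'-\widehat y)\le\omega\qquad\text{for all }y'\in Y.
\end{equation}

\textbf{Step 4: the loss.}
Put $\widehat x=w-c(\widehat y)-3Mh$. Agent $i$'s consumption satisfies $x_i\ge x^{k^*}-Mh\ge\widehat x+Mh$. Since $|\widehat y-y^{k^*}|\le h$ and $0\le m_i\le M$, she weakly prefers her bundle to $(\widehat y,\widehat x)$.

Let $(y',x_1',\ldots,x_n')$ satisfy the constraints in \eqref{eq:loss}. Quasiconcavity of $u_i$ and convexity of $c$ give
\[
x_i'\ge\widehat x-m_i(\widehat y,\widehat x)(y'-\widehat y),\qquad c(y')\ge c(\widehat y)+c'(\widehat y)(y'-\widehat y).
\]
Moreover, $|m_i(\widehat y,\widehat x)-m_i(\widehat y,w-c(\widehat y))|\le3M^2h$. Averaging over $i$ and using \eqref{eq:samuelson},
\[
w-c(y')-\frac1n\sum_ix_i'\le3Mh+3M^2h+\omega.
\]
Since $h\le1/\sqrt n$ and $J\le2\sqrt n$, this proves \eqref{eq:upper}.
\end{proof}

\end{document}
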